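# Optimal bounds on the TMD evolution of azimuthal asymmetries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical studies with Gaussian input indicate that TMD evolution lowers the peak of the Sivers asymmetry as $1/Q^{0.7}$ and the double Collins asymmetry roughly as $1/Q$. Here the exponent of the peak is determined at finite $Q$, without a model for the spin-dependent TMDs. It lies in an interval fixed by the unpolarized spectrum, the peak position and the Collins-Soper kernel, and both endpoints are optimal. The lower bound holds for any shape of the asymmetry. The upper bound holds for log-convex structure functions and is reached by a Gaussian. Up to a term of order $\alpha_s$, the exponent is given by one formula for all leading-twist azimuthal asymmetries. The required property of the kernel is proved for the standard $b_*$ parametrizations.

PACS numbers: 12.38.-t; 13.88.+e

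## 1. TMD factorization

Sivers and Collins asymmetries are measured in semi-inclusive DIS, and the double Collins effect (DCE) in $e^+e^-$ annihilation, at widely different hard scales $Q$. Comparing the data requires the rate at which an asymmetry fades with $Q$. Boer's overview [1] reports $1/Q^{0.7\pm0.1}$ for the Sivers peak [2] and roughly $1/Q$ for the DCE [3,4]. These are numerical results, obtained without the $Y$-term, for Gaussian TMDs at a fixed starting scale and a chosen nonperturbative Sudakov factor. Later analyses such as [5–7] are more accurate perturbatively, but also evolve fitted shapes numerically. The closest analytic results we know of are saddle-point limits for $Q\to\infty$ at zero transverse momentum [3,8]. Below, the exponent is bounded from both sides at finite $Q$, and the bounds are shown to be optimal.

Write $k=Q_T$ and consider a leading-twist asymmetry at fixed $x$ and $z$, with depolarization factors removed:
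$$A(k,Q)=F_m(k,Q)/F_0(k,Q).$$
Here $F_0$ is the unpolarized structure function and $m$ is the order of the Bessel function in the numerator. The Sivers and Collins asymmetries have $m=1$, and the DCE has $m=2$. Both structure functions include the flavor sum.

Let $\tilde W(\mathbf b,Q)$ be the Fourier transform of either $F_0$ or $F_me^{im\phi}$. For a common hard factor, TMD factorization gives [9,10]
$$\frac{\partial\tilde W}{\partial\ln Q^2}=\big[\tilde K(b)+c_0(Q)\big]\tilde W, \tag{1}$$
where $\tilde K$ and $c_0$ are independent of spin and flavor. We assume that $(1+b^2+|\ln b|)\tilde W$ is integrable, locally uniformly in $Q$.

The shape of the kernel is described by the scheme-independent function of Collins and Rogers [11], here denoted by
$$a(b)=-\partial\tilde K/\partial\ln b^2 .$$
It is bounded as $b\to0$, where $a\simeq C_F\alpha_s(1/b)/\pi$. The property we need is
$$\frac{a(b)}{b^2}=\int_{[0,\infty)}\lambda(ds)\,e^{-sb^2},\qquad \lambda\ge0,\quad\lambda\ne0. \tag{2}$$
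By Bernstein's theorem [12], this says that $a(b)/b^2$ is completely monotone in $b^2$. It implies
$$\tilde K(b)-\tilde K(b_1)=\int\frac{\lambda(ds)}{s}\left(e^{-sb^2}-e^{-sb_1^2}\right), \tag{3}$$
so evolution consists of Gaussian kicks at non-negative rates. An atom at $s=0$ corresponds to a $b^2$ term in $\tilde K$. Collins proposed a single such kick as a model of the nonperturbative part [13]. We show that the entire $b_*$ kernel has this form.

In that prescription [14], $\tilde K(b)=\tilde K_{\rm pert}(b_*)-g_K(b)$. Put $v=b^2/b_{\max}^2$ and $\mu_0=2e^{-\gamma_E}/b_{\max}$. Then $\mu_{b_*}^2=\mu_0^2e^{\ell}$ with $\ell=\ln(1+1/v)$. Up to a constant, $\tilde K_{\rm pert}(b_*)$ equals
$$\mathcal F(v)=\int_0^{\ell(v)}d\ell'\,a_{\rm pert}\big(\alpha_s(\ell')\big),\qquad a_{\rm pert}=a_1\alpha_s+a_2\alpha_s^2+\dots$$
We take fixed $n_f\le6$, so that $a_1=C_F/\pi$, $a_2$, $\beta_0$ and $\beta_1$ are positive.

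**Theorem 1.** *Let $dg_K/db^2$ be completely monotone in $b^2$. Then (2) holds*

*(i) for every $\mu_0$ above the Landau pole, if $a_{\rm pert}$ and the beta function are kept to one or two loops;*

*(ii) at any fixed perturbative order, if $\alpha_0=\alpha_s(\mu_0)$ is small enough.*

The condition on $g_K$ holds for positive multiples of $b^2$, $\ln(b/b_*)$, $bb_*$ and $1-e^{-b^2/b_1^2}$, as differentiation shows. In particular, the kernel of [2] satisfies (2).

*Proof.* It suffices to show that $\mathcal F$ is completely monotone.

(i) Let $u=1/\alpha_s$ and $\kappa=\beta_1/\beta_0$, so that $du/d\ell=\beta_0(1+\kappa/u)$. One-loop running is the limit $\kappa\to0$. The solution obeys
$$u=X+\kappa\ln(1+u/\kappa),\qquad X=X_0+\beta_0\ell,\quad X_0>0 .$$
Iterating this equation from $u=X$ gives a sequence that increases to $u(X)$. Every iterate is a complete Bernstein function of $X$: it is positive for $X>0$, analytic off the negative axis, and preserves the upper half-plane. This class is closed under sums, composition and pointwise limits [12], so it contains $u(X)$. Integration gives
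$$\mathcal F=\frac1{\beta_0}\left[a_1\ln(u+\kappa)+\frac{a_2}{\kappa}\ln\frac{u}{u+\kappa}\right]+\text{const}.$$
If ${\rm Im}\,v<0$, then $\ell$, $X$, $u$ and both logarithms have positive imaginary parts. Thus $\mathcal F$ is positive for $v>0$, analytic off the negative axis, and obeys ${\rm Im}\,v\;{\rm Im}\,\mathcal F\le0$. Such a function is a Stieltjes function, hence completely monotone [12].

(ii) Now $du/d\ell=\beta_0+O(1/u)$. For small $\alpha_0$ the coupling therefore continues to every disk $|\ell-\ell_1|\le4$ with $\ell_1\ge0$. In it, $\alpha_s(\ell)=\alpha_s(\ell_1)[1+O(\alpha_0)]$ uniformly.

For $|v+1|\ge\frac12$ one has ${\rm Re}\,\ell\ge-\ln3$ and $|{\rm Im}\,\ell|\le\pi$. So $\mathcal F$ is analytic there, apart from the cut $[-\frac12,0]$. It vanishes at infinity and grows at most logarithmically at $v=0$. Cauchy's formula gives
$$\mathcal F(v)=\int_0^\infty d\tau\,e^{-\tau v}n(\tau),\qquad n(\tau)=\oint\frac{dv'}{2\pi i}\,e^{\tau v'}\mathcal F(v'),$$
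where the contour surrounds the cut and follows the circle $|v'+1|=\frac12$.

The cut contributes $\int_0^{1/2}dt\,e^{-\tau t}\Delta(t)$, where, with $\ell_t=\ln(1/t-1)$,
$$\Delta(t)=\int_{-\pi}^{\pi}\frac{d\varphi}{2\pi}\,a_{\rm pert}\big(\alpha_s(\ell_t+i\varphi)\big)=a_1\alpha_s(\ell_t)\,[1+O(\alpha_0)]>0 .$$
The range $\frac14\le t\le\frac12$ alone gives at least $\frac18a_1\alpha_0e^{-\tau/2}$.

On the circle, $\mathcal F=a_1\alpha_0\ell+O(\alpha_0^2)$. The first term contributes $a_1\alpha_0\int_{1/2}^1dt\,e^{-\tau t}>0$. The second is bounded by $C\alpha_0^2e^{-\tau/2}$. Hence $n(\tau)>0$ for all $\tau$ once $\alpha_0$ is small. ∎

From now on (2) is assumed. We will use the average
$$\bar a(k)=\int_0^\infty dt\,e^{-t}a(\sqrt t/k)=\frac1{k^2}\int\frac{\lambda(ds)}{(1+s/k^2)^2}, \tag{4}$$
which is approximately $C_F\alpha_s(k)/\pi$ at perturbative $k$.

## 2. TMD evolution

We apply a maximum principle to (1) in momentum space. A similar use of positive kernels is familiar from the kinetic treatment of DGLAP evolution [15]. Writing TMD evolution as a function of the transverse Laplacian was recently developed in [16].

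Suppose $A$ is positive at $k=q>0$, and define
$$p=-\frac{\partial\ln A(q,Q)}{\partial\ln Q}.$$
If $q$ is a nondegenerate peak, its displacement does not affect its height at first order. Then $p$ is the local exponent in $A_{\rm peak}\propto Q^{-p}$. We use the notation
$$\hat F_j(k)=\frac{F_j(k)}{F_j(q)},\qquad y=\frac{k^2}{q^2},\qquad w=\frac{4s}{q^2},\qquad \eta=-\frac{d\hat F_0}{dy}\bigg|_{y=1}.$$

Multiplication by $e^{-sb^2}$ is convolution with $g_s(\mathbf k)=e^{-k^2/4s}/4\pi s$. Take $\mathbf q$ along $\phi=0$ and define
$$P_s^mf\equiv\big[g_s*(f\cos m\phi)\big](\mathbf q)=\int_0^\infty\frac{k\,dk}{2s}\,e^{-(q^2+k^2)/4s}\,I_m\!\Big(\frac{qk}{2s}\Big)f(k). \tag{5}$$
Since $I_0>I_1>I_2>\dots>0$, both $P_s^m$ and $P_s^0-P_s^m$ are positive functionals.

Insert (3) into (1). The integrations can be exchanged, because the integrand of (3) has one sign at each $b$ and $|\tilde K|\le C(1+b^2+|\ln b|)$. All $b$-independent terms cancel in the ratio, leaving the identity
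$$p=2\int\frac{\lambda(ds)}s\left[P_s^0\hat F_0-P_s^m\hat F_m\right]. \tag{6}$$
At $s=0$ the integrand is understood as a limit.

Two elementary estimates control such integrals. Let $G$ be bounded on the plane, twice continuously differentiable near $\mathbf q$, and zero at $\mathbf q$. Taylor expansion and $\|\partial_1g_s\|_1=1/\sqrt{\pi s}$ give
$$|(g_s*G)(\mathbf q)|\le C\frac s{q^2},\qquad |(g_s*G)(\mathbf q)-(g_s*G)(0)|\le\frac{q\,\|G\|_\infty}{\sqrt{\pi s}} . \tag{7}$$
Also, (4) implies $\lambda([0,k^2])\le4k^2\bar a(k)$. Summing over $s\le q^2$ and the shells $4^{j-1}q^2<s\le4^jq^2$ yields
$$\int\frac{\lambda(ds)}s\min\!\Big(\frac s{q^2},\frac q{\sqrt s}\Big)\le36\sup_{k\ge q}\bar a(k). \tag{8}$$

**Theorem 2.** *Let $m\ge1$ and $F_0>0$, and let $A$ have a positive global maximum at $q$.*

*(a) Whatever the shape of $F_m$,*
$$p\ \ge\ p_-\equiv2\int\frac{\lambda(ds)}s\,(P_s^0-P_s^m)\hat F_0\ >0. \tag{9}$$

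*(b) If $F_m/k^m$ is positive and log-convex in $k^2$, then, with $\xi=\eta+m/2$,*
$$p\ \le\ p_+\equiv2\int\frac{\lambda(ds)}s\left[P_s^0\hat F_0-\frac{e^{\xi^2w/(1+\xi w)}}{(1+\xi w)^{m+1}}\right]. \tag{10}$$

*(c) If $F_0$ is log-convex in $k^2$, every value in $(p_-,p_+]$ is realized by an $F_m$ that satisfies the hypothesis of (b) and gives a peak at $q$.*

Neither $p_-$ nor $p_+$ contains a spin-dependent function. Log-convexity holds for every positive mixture of Gaussians in $k$, which includes power-like shapes.

*Proof.* (a) The maximum property means $\hat F_m\le\hat F_0$. By (6),
$$p-p_-=2\int\frac{\lambda(ds)}s\,P_s^m(\hat F_0-\hat F_m)\ge0 . \tag{11}$$
The integrand of (9) is positive. At $s=0$ it has the limit $m^2/q^2$.

(b) Since $A$ is stationary at $q$, the logarithmic slope of $\hat F_m/y^{m/2}$ at $y=1$ is $-\xi$. A convex function lies above its tangent, so
$$\hat F_m\ge T\equiv y^{m/2}e^{-\xi(y-1)}. \tag{12}$$
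Here $\xi>0$, because $F_m$ is bounded. Completing the square in the Gaussian convolution gives
$$P_s^mT=(1+\xi w)^{-m-1}e^{\xi^2w/(1+\xi w)}.$$
Positivity of $P_s^m$ and (6) now give (10).

(c) For $F_m\propto T$, the function $\ln A$ is concave in $y$ and stationary at $y=1$. So the peak is at $q$, and $p=p_+$. Next take
$$F_m^\epsilon\propto F_0\Big(\frac y{y+\epsilon}\Big)^{m/2}e^{-\delta y},\qquad\delta=\frac{m\epsilon}{2(1+\epsilon)} .$$
Again $\ln A$ is concave and stationary at $y=1$, and $F_m^\epsilon/k^m$ is log-convex. The integrability assumption holds because $F_m^\epsilon e^{im\phi}$ is $F_0$ times a Schwartz function.

As $\epsilon\to0$, the difference $\hat F_0-\hat F_m^\epsilon$ stays bounded. It tends to zero for every $k>0$, and so do its first two derivatives near $q$. Apply (7) to $G=(\hat F_0-\hat F_m^\epsilon)\cos m\phi$, for which $(g_s*G)(0)=0$. By (8) and dominated convergence, the right side of (11) tends to zero.

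Convex combinations of $T$ and $\hat F_m^\epsilon$ remain admissible, since sums of log-convex functions are log-convex. As $p$ is affine in $\hat F_m$, they fill the interval. The normalization of $F_m$ is free, so all these examples can be made to obey $|A|\le1$. ∎

The bound (12) also survives a finite evolution step. By (2), $(Q^2/Q_0^2)^{\tilde K}$ is completely monotone in $b^2$ for $Q>Q_0$, so evolution is a positive superposition of Gaussian convolutions. Among all log-convex inputs with the same value and slope at one point, the Gaussian therefore gives the smallest $F_m$ at every $k$ and every higher $Q$. In this sense, a Gaussian ansatz maximizes the Sudakov suppression.

The same representation shows that Gaussian mixtures remain Gaussian mixtures. Within the approximations of [1,2], the shape hypotheses of Theorem 2 thus hold at every $Q\ge Q_0$.

Some positivity condition on the kernel is unavoidable in (a). Suppose its Fourier transform $\nu(k)$ is continuous and negative near some $k_0>0$. Take a peak at small $q$, and add to $F_0$ a non-negative ring $\psi$ near $k_0$. The peak is unchanged, but $p$ changes by $2(\nu*\psi)(\mathbf q)/F_0(q)$, which can be made arbitrarily negative.

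**Perturbative tails.** The complete TMD expression cannot be positive everywhere (see e.g. [16]). It changes sign at $k\sim Q$, where the $Y$-term is needed. Suppose, then, that the hypotheses hold only for $k\le q_c$, with $q_c\ge2q$ and $\eta\ge0$. The violations
$$D_-=\max(\hat F_m-\hat F_0,0),\qquad D_+=\max(T-\hat F_m,0)$$
vanish below $q_c$. The proofs of (a) and (b) give
$$p_--E_-\le p\le p_++E_+,\qquad E_\pm=2\int\frac{\lambda(ds)}s\,P_s^mD_\pm .$$
For $k\ge2q$, use $I_m(t)\le(t/2)^me^t/m!$. The kernel of $s^{-1}P_s^m$ is then at most
$$C_m\frac{q^m}{k^{m+3}}\Big(\frac{k^2}s\Big)^{m+2}e^{-k^2/16s}\le C_m'\frac{q^m}{k^{m+3}}\Big(1+\frac s{k^2}\Big)^{-2}.$$
By (4),
$$E_\pm\le2C_m'\int_{q_c}^\infty\frac{dk}k\Big(\frac qk\Big)^m\bar a(k)\,D_\pm(k). \tag{13}$$
For $q_c\sim Q$, power counting makes $D_\pm$ no larger than the relative $Y$-term correction. The remainder carries a further factor $\alpha_s(q/Q)^m$, so it lies below the accuracy of TMD factorization itself.

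The next result needs neither positivity nor log-convexity of the structure functions, so it applies directly to the complete TMD expression. For $k\ne0$, the Fourier transform of the kernel is $\nu(k)=\int\lambda(ds)\,g_s(k)/s$.

**Theorem 3.** *Let $m\ge1$. Suppose that $|\hat F_0|,|\hat F_m|\le B$ everywhere, and that their $j$-th derivatives, $j=1,2$, are bounded by $B/q^j$ for $q/2\le k\le2q$. Then*
$$\left|\,p-2\int_{k>q}d^2k\;\nu(k)\,\hat F_0(k)\right|\le C_mB\,\sup_{k\ge q}\bar a(k), \tag{14}$$
*where $C_m$ depends only on $m$.*

*Proof.* Put $G=\hat F_0-\hat F_m\cos m\phi$. The bracket in (6) is $(g_s*G)(\mathbf q)$, and it must be compared with $J_s=\int_{k>q}d^2k\,g_s\hat F_0$.

For $s\le q^2$, the bracket is at most $C_mBs/q^2$ in magnitude by (7). Also $|J_s|\le Be^{-q^2/4s}\le4Bs/q^2$.

For $s>q^2$, (7) allows us to replace $\mathbf q$ by $0$, with an error of at most $2Bq/\sqrt{\pi s}$. The $\cos m\phi$ term then integrates to zero. What remains differs from $J_s$ by the integral over $k<q$, which is at most $Bq^2/4s$.

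The estimate (8) completes the proof. ∎

For a peak at perturbative $q$ one has $\nu\simeq C_F\alpha_s(k)/\pi^2k^2$, and (14) becomes
$$p=\frac{2C_F}\pi\int_{q^2}^\infty\frac{dk^2}{k^2}\,\alpha_s(k)\,\frac{F_0(k)}{F_0(q)}+O\big(B\,\alpha_s(q)\big). \tag{15}$$
The integral dominates when the unpolarized spectrum extends far beyond the peak. In that regime the exponent is the integrated coupling between the peak position and the width of the spectrum, whatever the value of $m$.

The spectrum can also be eliminated from the lower bound, while keeping the running coupling and the nonperturbative kernel.

**Corollary.** *Under the hypotheses of Theorem 2(a), if $F_0$ is log-convex in $k^2$, then*
$$p\ge\tfrac43\,\bar a\big(\sqrt{2/3}\;q\big)\quad(m=1),\qquad\qquad p\ge2\,\bar a(q/m)\quad(m\ge2). \tag{16}$$

*Proof.* Put $c=m^2/4$. Let $d=3/8$ for $m=1$ and $d=c$ otherwise. The function $\chi=P_s^m1$ depends only on $\rho=q^2/4s$, with $\chi(0)=0$ and $\chi(\infty)=1$. The heat equation gives
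$$L\chi\equiv\rho^2\chi''+\rho(1+\rho)\chi'-c\chi=0 .$$
For $\bar\chi=1-c/(\rho+d)$ one finds
$$\frac{(\rho+d)^3}c\,L\bar\chi=-(1+2d-c)\rho^2+d(1-3d+2c)\rho-d^2(d-c)\le0 .$$
For $m\ge2$ no coefficient is positive, and for $m=1$ the discriminant is negative. So $\bar\chi-\chi$ has no negative interior minimum. It is non-negative at both ends, which gives $1-\chi\ge c/(\rho+d)$.

Log-convexity and boundedness give $\hat F_0\ge e^{-\eta(y-1)}$ with $\eta\ge0$. Set $Z=1+\eta w$ and $\theta=(Z-1)^2/(wZ)$. Completing the square yields
$$(P_s^0-P_s^m)\hat F_0\ \ge\ \frac{e^\theta}Z\Big[1-\chi\Big(\frac1{wZ}\Big)\Big]\ \ge\ \frac{c\,w\,e^\theta}{1+dwZ}.$$
Now $Z\le2+w\theta$, $\theta\le e^{\theta-1}$ and $d\ge1/e$. Therefore
$$1+dwZ\le e^\theta\,(1+2dw+dw^2/e)\le e^\theta(1+dw)^2 .$$
Equations (9) and (4) give $p\ge(2c/d)\,\bar a\big(q/2\sqrt d\,\big)$, which is (16). ∎

**The Sivers and Collins asymmetries.** Closed forms follow for the one-loop kernel with a frozen coupling. Then $a(b)=a$, $\lambda(ds)=a\,ds$ and $\nu=a/\pi k^2$. The angular integral in (9) gives
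$$p_-=2a\int_0^\infty dy\;\omega_m(y)\,\hat F_0,\qquad\omega_m=\frac{1-\min(y,1/y)^{m/2}}{|1-y|}. \tag{17}$$

Define $y_m>1$ by $\int_0^{y_m}dy\,(y-1)\,\omega_m=0$. If $F_0$ is merely convex in $k^2$, then $\hat F_0\ge1-\eta(y-1)$. Restricting (17) to $y<y_m$ makes $\eta$ drop out:
$$p\ge2a\int_0^{y_m}dy\,\omega_m .$$
This is optimal, since equality is approached as $\hat F_0$ tends to $\max(y_m-y,0)/(y_m-1)$. For $m=1$ one finds $\sqrt{y_1}=1+1/\sqrt3$, and hence
$$p\ge\Big[4+4\ln\frac{1+\sqrt{y_1}}4\Big]a\approx2.24\,a . \tag{18}$$

To see how narrow the interval of Theorem 2 is, take $F_0\propto1/(k^2+q^2)$, a spectrum with the $1/k^2$ tail of single-gluon emission. Then $\hat F_0=2/(1+y)$ and $\eta=\frac12$. The overall-factor approximation of [1] gives $A\propto k^m/(k^2+q^2)^m$ for this spectrum, which indeed peaks at $k=q$.

To evaluate (10), cut the integral at small $w_0$ and substitute $t=\xi w/(1+\xi w)$. This gives $\int_{w_0}^\infty(dw/w)\,P_s^mT=-\ln w_0+V_m(\xi)+o(1)$, where
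$$V_m(\xi)=\int_0^1\frac{dt}t\big[(1-t)^me^{\xi t}-1\big]-\ln\xi .$$
Since $\hat F_0=\int_0^\infty d\xi'\,2e^{-2\xi'}e^{-\xi'(y-1)}$, the first term of (10) gives the corresponding average of $V_0(\xi')$, which is $\gamma_E+2\ln2$. Hence
$$p_+=2a\Big[\gamma_E+2\ln2-V_m\Big(\frac{m+1}2\Big)\Big].$$
For $m=1$, (17) gives $p_-=2a(\pi-2\ln2)$, and $V_1(1)=-0.400$. Thus
$$3.51\,a\le p_{\rm Sivers}\le4.73\,a . \tag{19}$$
The same interval applies to the Collins asymmetry in semi-inclusive DIS.

**The double Collins asymmetry.** For $m=2$, the weight $\omega_2$ equals $1$ for $y<1$ and $1/y$ for $y>1$. Then $y_2-\ln y_2=\frac32$, so $y_2=2.358$, and the optimal bound for convex spectra is
$$p\ge2(1+\ln y_2)\,a\approx3.72\,a . \tag{20}$$
For the spectrum above, $p_-=8a\ln2$ and $V_2(\frac32)=-1.289$, so
$$5.54\,a\le p_{\rm DCE}\le6.51\,a . \tag{21}$$

The intervals (19) and (21) have half-widths of 15% and 8%. They cover all numerators of the log-convex class that give a peak at $q$. For $\alpha_s=0.4$, that is $a=0.17$, they become $0.60$–$0.80$ and $0.94$–$1.10$, in line with the exponents quoted in [1]. The coupling and spectrum were chosen by hand here, so this is an illustration and not a recomputation of [2–4].

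**Linearly polarized gluons.** Their relative contribution to scalar boson production [17] is a ratio with $m=0$, and Theorem 1 holds with $C_F\to C_A$. Equation (11) then has $p_-=0$. Up to the remainder (13), a positive global maximum of this ratio cannot grow with the boson mass at fixed momentum fractions. Changing the sign of the numerator shows that a negative global minimum cannot deepen.

## 3. Summary

The rate at which an azimuthal asymmetry peak falls with $Q$ is largely determined by unpolarized information at the same $Q$. Given the spectrum, the peak position and the kernel, the exponent lies between (9) and (10), and neither endpoint can be improved. This replaces exponents fitted to Gaussian models by bounds valid at finite $Q$. Equation (15) gives the common leading behavior of all harmonics, and (16) gives a lower limit that needs only the kernel and the peak position.

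The results concern leading-power TMD evolution and take the peak position as input. The upper bound requires log-convexity, which excludes a numerator with a node. Property (2) has been proved for the standard $b_*$ kernels, but not derived for the exact nonperturbative kernel of QCD. Lattice results can test it, and EIC measurements of the spectrum and the peak at neighboring values of $Q$ can test the bounds.
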